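# The sharp index bound for c-projective groups of Kähler manifolds of arbitrary signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matveev and Neusser proved that on a complete positive definite Kähler manifold other than complex projective space, the affine group has index at most 2 in the c-projective group. We remove the definiteness assumption and determine the optimal bound in every signature. It is finite, equals 2 in definite signature, and equals $2n$ in signature $(q+1,q)$. In particular, the Yano–Obata conjecture holds for geodesically complete metrics of any signature. For closed manifolds, complete or not, the index is at most 2 in every signature.

## 1. Introduction

Kähler metrics in this paper may be indefinite. The signature $(p,q)$ is that of the Hermitian form, and the complex dimension is $n=p+q\ge2$. Manifolds are connected, and *complete* means geodesically complete. A closed indefinite manifold need not be complete.

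A curve is *$J$-planar* if its acceleration is a complex multiple of its velocity. Let $\mathrm{CProj}$ be the group of biholomorphisms preserving $J$-planar curves, and $\mathrm{Aff}$ the subgroup preserving the Levi-Civita connection. Put
$$\iota(M)=[\mathrm{CProj}:\mathrm{Aff}].$$
We call $M$ *Fubini–Study* if it is holomorphically isometric to $(\mathbb{CP}^n,c\,g_{FS})$ for some $c\neq0$. In that case $\iota(M)=\infty$.

**Previous results.** Suppose $M$ is not Fubini–Study.

* For definite metrics, the identity component of $\mathrm{CProj}$ is affine (the Yano–Obata conjecture). This is due to Matveev and Rosemann [MR] for closed $M$, and to Calderbank, Eastwood, Matveev and Neusser [CEMN] for complete $M$.
* For complete definite metrics, Matveev and Neusser [MN] proved $\iota(M)\le2$.
* For closed manifolds of any signature, Bolsinov, Matveev and Rosemann [BMR] proved that the identity component of $\mathrm{CProj}$ is affine.

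To our knowledge, finiteness of $\iota$ was open for closed indefinite manifolds, and for complete indefinite manifolds even the statement about the identity component was open. In real projective geometry, finiteness in both settings is conjectured by Zeghib [Z, 1.1]. We prove the c-projective version, with optimal bounds.

**New results.** Put $\delta=|p-q|$ if $p\ne q$, and $\delta=2$ if $p=q$. Let
$$k(p,q)=\text{the largest odd integer}\ \le n/\delta .$$

**Theorem A.** *Let $M$ be a complete Kähler manifold of signature $(p,q)$ that is not Fubini–Study. Then*
$$\iota(M)\le 2\,k(p,q).$$
*For every $(p,q)$, equality is attained by a complete Kähler structure on $\mathbb R^{2n}$.*

The case $q=0$ is the theorem of [MN]. For $p\ge q$, their bound 2 remains valid exactly when $p>2q$ or $p=q\le2$. It first fails in signature $(2,1)$, where the optimal bound is 6.

**Theorem B.** *Let $M$ be a closed Kähler manifold of any signature that is not Fubini–Study. Then $\iota(M)\le2$. If $\iota(M)=2$, then $\mathrm{Aff}$ consists of isometries. The value 2 occurs in every signature with $n$ odd.*

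Since $\mathbb R$ has no proper subgroup of finite index, Theorem B contains the Yano–Obata theorem of [BMR], and Theorem A gives the following.

**Corollary.** *On a complete Kähler manifold of any signature that is not Fubini–Study, every one-parameter group of c-projective transformations is affine.*

Our proofs use the definite case [MN] as an input. The new steps are to show that the non-constant eigenvalues of the relevant endomorphism are real (§4), to control their ranges without a distance function (§5), and to count signatures (§7). The Möbius action of §6 comes from [Z]. The use of null geodesics in §3 follows the projective argument of [KM]. The lattice argument in §8 is modelled on [ACGT, §3].

## 2. Background

We regard $TM$ as a complex bundle with Hermitian form $h(X,Y)=g(X,Y)+i\,g(X,JY)$, which is linear in $X$. Traces, determinants, ranks and multiplicities are complex. A *Killing potential* is a real function $f$ with $J$-invariant Hessian; then $J\operatorname{grad}f$ is a holomorphic Killing field.

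Let $\mathcal A(g)$ be the real vector space of Hermitian endomorphism fields $A$ satisfying
$$(\nabla_XA)Y=h(Y,X)\Lambda+h(Y,\Lambda)X,\qquad \Lambda=\tfrac12\operatorname{grad}\operatorname{tr}A. \tag{1}$$
We use the following known facts. The first three hold in any signature.

**(F1)** ([BMR, §1.3], [CEMN, §§2, 4].) The metrics c-projectively equivalent to $g$ are
$$g_B=|\det B|^{-1}g(B^{-1}\cdot,\cdot),$$
where $B\in\mathcal A(g)$ is everywhere invertible. One has $\mathcal A(g_B)=\mathcal A(g)B^{-1}$. The connection of $g_B$ satisfies
$$\hat\nabla_XX=\nabla_XX+2\Upsilon(X)X-2\Upsilon(JX)JX,\qquad \Upsilon=-\tfrac12d\log|\det B|.$$

**(F2)** ([T], [CEMN, §5], [MN, §2].) Let $A\in\mathcal A(g)$. For real $t$, the function $P(t)=\det(t-A)$ is a Killing potential. In particular $J\Lambda$ is Killing. The endomorphism $\nabla\Lambda$ commutes with $A$. The quadratic form $F_t(X)=g(\operatorname{adj}(t-A)X,X)$ is a first integral of the geodesic flow.

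**(F3)** ([FKMR, Theorem 2 and §2].) Suppose $\dim\mathcal A(g)\ge3$. For each $A\in\mathcal A(g)$ there are a constant $\beta$ and a function $\varphi$ with
$$\nabla\Lambda=\varphi\,\mathrm{Id}+\beta A,\qquad d\varphi=2\beta\,g(\Lambda,\cdot).$$
If moreover $M$ is closed and not Fubini–Study, then $\iota(M)=1$.

**(F4)** ([MN, Theorems 1.2 and 1.4].) If $M$ is definite, complete and not Fubini–Study, then $\iota(M)\le2$. If in addition $\dim\mathcal A(g)\ge3$, then $\iota(M)=1$.

We recall the standard factorisation of $P$. Near each point of a dense open set, the eigenvalues of $A$ are smooth with constant multiplicities, and each is constant or has nonzero differential. An eigenvalue $\rho$ of multiplicity $r\ge2$ is constant there. Indeed, divide the vanishing $(2,0)$ and $(0,2)$ parts of the Hessian of $P(t)$ by $(t-\rho)^{r-2}$ and put $t=\rho$; this gives $\partial\rho=\bar\partial\rho=0$.

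A Killing potential vanishing on an open set vanishes identically. So a polynomial with constant coefficients that divides $P$ on an open set divides it everywhere. Hence
$$P=P_0\,\chi,$$
where $P_0$ is monic with constant coefficients, $\chi$ is monic of some degree $\ell$, and the following set is open and dense:
$$\Omega=\{\text{all roots of }\chi\text{ are simple roots of }P\text{ with nonzero differential}\}.$$
We write $\mu(a)\ge0$ for the multiplicity of $a$ as a root of $P_0$. For the roots $\xi_1,\dots,\xi_\ell$ of $\chi$, put
$$\chi_j(t)=\prod_{i\ne j}(t-\xi_i),\qquad \Delta_j=\chi_j(\xi_j).$$

**(F5) Normal form** ([BMR, Theorems 1.5 and 1.6]; [ACG] in the definite case). Take the following data:

* real coordinates $\xi_j$ on disjoint intervals, and nowhere zero smooth functions $\Theta_j(\xi_j)$;
* a Kähler manifold $(N,g_0,\omega_0)$ with a parallel Hermitian endomorphism $A_0$ having no eigenvalue in these intervals;
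* a coordinate $u\in\mathcal P^*$, where $\mathcal P$ is the space of real polynomials of degree $<\ell$;
* forms $\theta[f]=du(f)+\alpha[f]$, linear in $f\in\mathcal P$, where $\alpha[f]$ is a 1-form on $N$ with $d\alpha[f]=\omega_0(f(A_0)\cdot,\cdot)$.

Then
$$
\begin{aligned}
g&=\sum_j\Big(\frac{\Delta_j}{\Theta_j}d\xi_j^2+\frac{\Theta_j}{\Delta_j}\theta[\chi_j]^2\Big)+g_0(\chi(A_0)\cdot,\cdot),\\
\omega&=\sum_j\theta[\chi_j]\wedge d\xi_j+\omega_0(\chi(A_0)\cdot,\cdot)
\end{aligned}\tag{2}
$$
is a Kähler structure. The endomorphism $A$ equal to $\xi_j$ on the $j$-th block and to $A_0$ on the last block solves (1). Conversely, $(g,\omega,A)$ has this form near every point of $\Omega$ at which the roots of $\chi$ are real.

**Standing assumptions for §§3–8.** The manifold $M$ is complete or closed, is not Fubini–Study, and has a non-affine c-projective transformation $\phi_0$. We write $\phi_0^*g=g_A$. Then $A$ is invertible and $\det A$ is non-constant, so $\ell\ge1$.

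## 3. Reduction to a pencil

**Lemma 3.1.** *The space $\mathcal A(g)$ is spanned by $\mathrm{Id}$ and $A$.*

*Proof.* Suppose $\dim\mathcal A(g)\ge3$. By (F3) and (F4), $g$ is indefinite and complete. So $g_A$ is complete too.

Let $\gamma(s)$ be a null geodesic, and put $X=\dot\gamma$ and $l=h(X,\Lambda)$. Equation (1) gives $(AX)^{\cdot}=lX$, so $h(X,AX)$ is constant. By (F3),
$$\dot l=\beta h(X,AX),\qquad \dot\varphi=2\beta\operatorname{Re}l,\qquad \dot\Lambda=\varphi X+\beta AX.$$
In a parallel frame, $l$, $AX$, $\varphi$, $\Lambda$ and $A$ are therefore polynomial in $s$. Thus $f=|\det A|$ is a positive polynomial along $\gamma$.

Suppose that $X$ is orthogonal to the Killing field $K=J\operatorname{grad}f$ at one point of $\gamma$, and hence at all points. By (F1), $\gamma$ is then a geodesic of $g_A$ with affine parameter $\int ds/f$. If $f\circ\gamma$ were non-constant, its degree would be at least 2, and $f$ would tend to infinity in finite $g_A$-time. This contradicts completeness.

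So $df$ vanishes on the null vectors of $K^\perp$. The space $K^\perp$ has real codimension at most 1, so it contains both positive and negative vectors. It is therefore spanned by its null vectors. Hence $\operatorname{grad}f\in\mathbb R J\operatorname{grad}f$, which forces $df=0$, a contradiction. ∎

## 4. The non-constant eigenvalues are real

**Proposition 4.1.** *All roots of $\chi$ are real at every point of $M$.*

*Proof.* Take a disc with closure in the upper half-plane, and work near a point where its boundary misses the spectrum. Let $E,E'$ be the spectral subbundles of $A$ for this disc and its conjugate, with projectors $\pi,\pi'$. Both subbundles are null, and $\pi'$ is the adjoint of $\pi$. For $\zeta=\operatorname{tr}(A|_E)$, equation (1) gives
$$d\zeta(V)=\operatorname{tr}(\pi\nabla_VA)=h(\pi V,\Lambda)+\overline{h(\pi'V,\Lambda)}. \tag{3}$$

*The complete case.* If $\chi$ has a non-real root somewhere, it has one at a point of $\Omega$. By (3), there is an eigenvector $X$ with non-real eigenvalue $z_0$ and $h(X,\Lambda)\neq0$. Multiply $X$ by a complex number so that $h(X,\Lambda)=-z_0$.

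Let $\gamma$ be the null geodesic with $\dot\gamma(0)=X$. Since $(A\dot\gamma)^\cdot=h(\dot\gamma,\Lambda)\dot\gamma$, we have
$$A\dot\gamma=z(s)\dot\gamma,\qquad \dot z=h(\dot\gamma,\Lambda),\qquad \ddot z=h(\dot\gamma,\nabla_{\dot\gamma}\Lambda).$$
By (F2), $\nabla_{\dot\gamma}\Lambda$ lies in the $z(s)$-eigenspace. That space is null as long as $z(s)\notin\mathbb R$, and then $\ddot z=0$. Hence $z(s)=(1-s)z_0$ on $[0,1]$. So $A$ is singular at $\gamma(1)$, a contradiction.

*The closed case.* Suppose the imaginary parts of the roots of $\chi$ attain a positive maximum, at a root $z_0$ at the point $x_0$. Choose a disc about $z_0$ whose closure contains no other eigenvalue of $A_{x_0}$. Near $x_0$,
$$v:=(\operatorname{rk}E)\operatorname{Im}z_0-\operatorname{Im}\zeta\ge0,\qquad v(x_0)=0.$$

For $X\in E$, equation (1) shows that $\nabla_XA$ preserves $E$. So does
$$\nabla_X\pi=\frac1{2\pi i}\oint(t-A)^{-1}(\nabla_XA)(t-A)^{-1}dt.$$
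Thus $E$ is autoparallel, and geodesics tangent to $E$ remain tangent to it. The same holds for $E'$.

By (3), $dv=\mp g(J\Lambda,\cdot)$ on $E$ and $E'$ respectively. Since $J\Lambda$ is Killing, $v$ is an affine function along these geodesics. Fix an auxiliary Riemannian norm. For unit vectors $V\in E\cup E'$ near $x_0$, the geodesics exist and stay in our neighbourhood for a uniform time interval $[-\epsilon,\epsilon]$. Since $v\ge0$, we get $|dv(V)|\le v/\epsilon$.

Hence $|dv|\le Cv$, and Gronwall's inequality gives $v\equiv0$ near $x_0$. Therefore $\Lambda\perp E\oplus E'$ there. By (3), every simple eigenvalue in the disc has zero differential. This contradicts the density of $\Omega$. ∎

Invertibility of $A$ is not needed from now on, so we may replace $A$ by $aA+b$ with $a\ne0$.

## 5. The ranges of the eigenvalues

Order the roots as continuous functions $\xi_1\le\dots\le\xi_\ell$, and put $\xi=(\xi_1,\dots,\xi_\ell)$. Each $I_j=\xi_j(M)$ is a nondegenerate interval. Let $M'$ be the open set where the $\xi_j$ are distinct. Define
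$$Z(t)=-\operatorname{grad}\chi(t),\qquad Y_j=Z(t)|_{t=\xi_j},\qquad \Theta_j=Y_j(\operatorname{tr}A).$$
Both $Y_j$ and $\Theta_j$ are continuous on $M$ and smooth on $M'$, where $Y_j=\Delta_j\operatorname{grad}\xi_j$.

On $\Omega$, this $\Theta_j$ is the function in (2), and $Y_j=\Theta_j\partial_{\xi_j}$. We read off the following from (2).

* The $Y_j$ commute, $AY_j=\xi_jY_j$, and $g(Y_j,Y_j)=\Delta_j\Theta_j$.
* The integral manifolds of $\operatorname{span}(Y_1,\dots,Y_\ell)$ are totally geodesic, with metric
$$\sum_j\frac{\Delta_j}{\Theta_j(\xi_j)}\,d\xi_j^2. \tag{4}$$
* The volume density depends on $\xi$ through the factor $\prod_{i<j}(\xi_j-\xi_i)\prod_j|P_0(\xi_j)|$. Hence
$$Y_jw=w\operatorname{div}Y_j,\qquad\text{where } w=\prod_{i<j}(\xi_j-\xi_i)\prod_j\Theta_jP_0(\xi_j). \tag{5}$$

Let $M^0$ be the set where the $\ell$ coefficients of $Z(t)$ are linearly independent over $\mathbb C$. It contains $\Omega$. These coefficients are holomorphic vector fields, so the complement of $M^0$ is a proper analytic subset. Thus $M^0$ is connected and has full measure.

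**Lemma 5.1.**

(a) *If $a$ is a multiple root of $\chi$ at $x$, then $Z(a)_x=0$. Hence a point where at most one $\Theta_j$ vanishes lies in $M'$.*

(b) *The local flows of the $Y_j$ on $M'$ preserve $\Omega$.*

(c) *We have $M^0\subset M'$, the map $\xi$ is a submersion on $M^0$, and $\Omega=M^0\cap\{\prod_jP_0(\xi_j)\ne0\}$. If no root of $P_0$ is interior to any $I_j$, then $\Omega=M^0$.*

*Proof.* (a) Write $\chi_x(t)=c(t-a)^r+\dots$ with $c\neq0$ and $r\ge2$. If $Z(a)_x\ne0$, choose a curve through $x$ with $\chi_{x(s)}(a)=s+O(s^2)$. As $s\to0^\pm$,
$$|s|^{-1}\chi_{x(s)}(a+|s|^{1/r}z)\to cz^r\pm1$$
locally uniformly in $z\in\mathbb C$. One of the two limits has a non-real root. By Hurwitz's theorem, this contradicts Proposition 4.1.

(b) We have $\Omega=M'\cap\{w\ne0\}$, and (5) holds on $M'$ by continuity.

(c) The inclusion follows from (a). By the Vandermonde determinant the $Y_j$ are independent on $M^0$, so $\xi$ is a submersion there. The remaining claims follow. ∎

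**Proposition 5.2.** *Suppose that $M$ is closed, or that $M$ is complete and all $I_j$ are bounded. Then the $Y_j$ are complete vector fields on $\Omega$.*

*Proof.* Suppose that the trajectory of $\pm Y_i$ from $x\in\Omega$ has finite forward lifetime. By Lemma 5.1(b), no maximal trajectory of finite lifetime can converge to a point of $M'$.

If $M$ is closed, then $Y_i$ is bounded, so the trajectory converges. The $\Theta_j$ with $j\neq i$ are nonzero constants along it. By Lemma 5.1(a) the limit lies in $M'$, a contradiction.

Now let $M$ be complete. Replacing $A$ by $-A$ if necessary, assume that $\xi_i$ increases along the trajectory.

*Step 1: a convex domain.* The fields $V_j=Y_j/\Theta_j$ commute on $\Omega$. Starting at $x$, flow along the $V_j$, $j\ne i$, for times $y=(y_j)$ with $|y|\le\epsilon$. Then flow along $V_i$ for time $s\in[0,b(y))$, where $b(y)$ is the maximal existence time. Call the result $\Psi(s,y)$. We identify $(s,y)$ with $\xi(\Psi(s,y))$, from which it differs by a translation.

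The function $b$ is positive, bounded and lower semicontinuous. Our assumption says that
$$\int_0^{b(0)}\frac{ds}{|\Theta_i(\Psi(s,0))|}<\infty. \tag{6}$$
Choose $C$ with $C\epsilon^2>b(0)$. Let $s_1\le b(0)$ be the minimum of $b(y)+C|y|^2$, attained at $y^*$. Put
$$U=\{0<s<s_1-C|y|^2\},\qquad e=(b(y^*),y^*)\in\partial U.$$

Since $U$ is convex, each $\Theta_j\circ\Psi$ is a smooth nowhere zero function of $\xi_j$ on the open interval $\xi_j(U)$. The map $\Psi$ is a totally geodesic isometric immersion of $U$ with the metric (4). The $\xi_j$-coordinate $e_j$ of $e$ lies in $\xi_j(U)$, except when $j=i$ and $y^*=0$.

The only coordinates of $e$ that can coincide are $e_i$ and $e_{i+1}$. The function $r=\xi_{i+1}-\xi_i$ is positive on $U$. So if $r(e)=0$, the hyperplane $r=0$ is tangent to $\partial U$ at $e$, and in particular $y^*\neq0$.

*Step 2: some geodesic of $U$ tends to $e$ in finite affine time.* There are three cases.

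(i) Suppose $y^*\ne0$ and the $e_j$ are distinct. Then (4) extends to a smooth metric near $e$. Take a geodesic through $e$ transverse to $\partial U$.

(ii) Suppose $e_i=e_{i+1}$. Let $H=\frac12\sum\Theta_j\eta_j^2/\Delta_j$ be the geodesic Hamiltonian, with momenta $\eta_j$. For a constant $E$, the function $\tilde H=r(H-E)$ extends smoothly over a neighbourhood of $e$. Over $e$ it equals
$$\tfrac\beta2\big(\Theta_{i+1}\eta_{i+1}^2-\Theta_i\eta_i^2\big),\qquad \beta=\prod_{j\ne i,i+1}(e_i-e_j)^{-1}.$$
Its trajectories in $\{\tilde H=0,\ r>0\}$ are geodesics with affine parameter $\int r\,dt$.

If $\Theta_i(e_i)=\Theta_{i+1}(e_{i+1})$, start at $e$ with $\eta_i=\eta_{i+1}=\pm1$. Then $\dot r(0)=\pm2\beta\Theta_i$. Otherwise start at $e$ with $\eta=0$. Then $\dot\xi(0)=0$, $\dot\eta(0)=E\,dr$ and $\ddot r(0)=\beta E(\Theta_{i+1}-\Theta_i)$. For a suitable sign, respectively a suitable $E$, the first nonzero derivative of $\xi(t)$ points into $U$. Reverse this trajectory.

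(iii) Suppose $y^*=0$. Choose a real polynomial $Q$ of degree $<\ell$ with $Q(e_j)=\operatorname{sign}\Theta_j$ for all $j$. On the part $s<s_1$ of a small box about $e$, define
$$W=\sum_j\int\sqrt{Q(\xi_j)/\Theta_j}\;d\xi_j.$$
For the metric (4), $|\operatorname{grad}W|^2=\sum Q(\xi_j)/\Delta_j$ is constant by Lagrange interpolation. So the gradient lines of $W$ are affinely parametrised geodesics.

Put $\sigma=\int_s^{s_1}|\Theta_i|^{-1/2}ds$. By (6) and the Cauchy–Schwarz inequality, $\sigma^2=o(s_1-s)$. In the coordinates $(\sigma,y)$, the components of $\operatorname{grad}W$ are
$$\pm\sqrt{|Q(\xi_i)|}/\Delta_i,\qquad \pm\sqrt{\Theta_jQ(\xi_j)}/\Delta_j\quad(j\ne i).$$
They extend continuously to $\sigma=0$, and the first is nonzero there. By Peano's theorem, an integral curve of $\pm\operatorname{grad}W$ issues from $e$ into $\sigma>0$, with $|y|=O(\sigma)$. Then $|y|^2=o(s_1-s)$, so the curve initially lies in $U$. Reverse it.

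*Step 3: conclusion.* By completeness, the image of this geodesic under $\Psi$ converges to some $z\in M$. For $j\ne i$ we have $\Theta_j(z)=\Theta_j(e_j)\neq0$. So $z\in M'$ by Lemma 5.1(a).

The functions $\tau_j=\int d\xi_j/\Theta_j$ have finite limits at $e$, by (6). They are monotone along segments, and $\Psi_*\partial_{\tau_j}=Y_j$. The $Y_j$ are bounded near $z$ in an auxiliary Riemannian metric. Joining any point of $U$ near $e$ by a segment to a point of the geodesic near $e$, we conclude that $\Psi\to z$ at $e$.

So $\Psi(\cdot,y^*)$ traces a maximal forward trajectory of $\pm Y_i$ of finite lifetime that converges to $z\in M'$. This is a contradiction. ∎

**Corollary 5.3.** *Under the hypotheses of Proposition 5.2, let $\Omega_0$ be a component of $\Omega$. Then*
$$\xi(\Omega_0)=\prod_j(a_j,b_j),\qquad b_j\le a_{j+1},$$
*and on $\Omega_0$ each $\Theta_j$ is a function of $\xi_j$. If $M$ is closed, then for every real $a$ and every $j$,*
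$$\operatorname{vol}\{x\in\Omega_0:|\xi_j(x)-a|<\epsilon\}=O(\epsilon^{\mu(a)+1}). \tag{7}$$

*Proof.* The $Y_j$ generate an $\mathbb R^\ell$-action. Along an orbit, $\xi_j$ is a function of the $j$-th time variable alone, with nonzero derivative. So $\xi$ maps each orbit diffeomorphically onto an open box. The inequalities $b_j\le a_{j+1}$ hold because $\xi_j<\xi_{j+1}$ on this box.

The action preserves the foliation $\ker d\xi$, which is complementary to the orbits. Hence the box, and the functions $\Theta_j(\xi_j)$ on it, are locally independent of the orbit. They are therefore the same throughout $\Omega_0$.

It follows that $\Omega_0\cong\mathbb R^\ell\times L$, where $L$ is a fibre of $\xi|_{\Omega_0}$. By (5), the measure $\operatorname{vol}/|w|$ is invariant. If the total volume is finite, the image of $\operatorname{vol}|_{\Omega_0}$ under $\xi$ is thus a finite constant times $\prod_{i<j}(\xi_j-\xi_i)\prod_j|P_0(\xi_j)|\,d\xi$. This gives (7). ∎

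**Lemma 5.4.** *Assume in addition that $\Omega$ is connected. Let $x\in M'$ with $\xi_j(x)=v\in\{a_j,b_j\}$, and put $S=(\nabla Z(v))_x$. Then the finite limit*
$$\lambda_j(v)=\lim_{t\to v}\frac{\Theta_j(t)}{2(t-v)}$$
*exists. Moreover $g(S\cdot,\cdot)=\Delta_j\operatorname{Hess}_x\xi_j$ is semidefinite, $(A-v)S=0$, and $S^2=\lambda_j(v)S$.*

*Proof.* Since $\Omega$ is dense, $\xi_j$ has an extremum at $x$, and $\Theta_j=\Theta_j(\xi_j)$ wherever $\xi_j\in(a_j,b_j)$. So $Y_j(x)=0$ and $S=(\nabla Y_j)_x$, which gives the statement about the Hessian. Differentiating $(A-\xi_j)Y_j=0$ gives $(A-v)S=0$. Also $S\ne0$, because $JZ(v)$ is a nonzero Killing field vanishing at $x$.

If $SX\ne0$, then $g(SX,X)\ne0$ by semidefiniteness. Along $\exp_x(sX)$,
$$\xi_j-v=\frac{s^2g(SX,X)}{2\Delta_j(x)}+O(s^3),\qquad \Theta_j=\frac{s^2g(SX,SX)}{\Delta_j(x)}+O(s^3).$$
So the limit exists and equals $g(S^2X,X)/g(SX,X)$ for every such $X$. Hence $S^2=\lambda_j(v)S$. ∎

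## 6. The Möbius action

By (F1) and Lemma 3.1, each $\phi\in\mathrm{CProj}$ satisfies
$$\phi^*g=g_{cA+d},\qquad \phi^*A=m_\phi(A),\qquad m_\phi(t)=\frac{at+b}{ct+d},$$
for real constants with $ad-bc\ne0$. The map $\phi\mapsto m_\phi$ is a homomorphism onto a subgroup $G\subset PGL_2(\mathbb R)$. The transformation $\phi$ is affine exactly when $c=0$. Thus
$$\iota(M)=|G\cdot\infty|. \tag{8}$$

Since $cA+d$ is invertible, no point of $G\cdot\infty$ is ever an eigenvalue of $A$. The map $m_\phi$ sends the spectrum at $x$ to the spectrum at $\phi(x)$, with multiplicities. It permutes the roots of $P_0$, and sends the roots of $\chi_x$ to those of $\chi_{\phi(x)}$.

Let $G^+\subset G$ be the orientation-preserving subgroup, and $G_0$ the stabiliser of $\infty$ in $G^+$. For $m=m_\phi\in G^+$, let $s(m)$ be the number of indices $j$ for which $I_j$ lies to the right of the pole of $m$. Put $s(m)=0$ if $m\in G_0$. Then
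$$m(\xi_j)=\xi_{j+s(m)}\circ\phi,$$
with indices modulo $\ell$. So $s\colon G^+\to\mathbb Z/\ell$ is a homomorphism, and $m(I_j)=I_{j+s(m)}$.

**Proposition 6.1.** *The kernel of $s$ is $G_0$.*

*Proof.* Suppose $m=m_\phi\in\ker s$ moves $\infty$. It restricts to an increasing homeomorphism of each $I_j$. So each $I_j$ is bounded, and its endpoints are fixed by $m$.

Since $m$ has at most two fixed points, all $I_j$ have the same endpoints. Normalise them to be $0$ and $1$. Then $m$ is hyperbolic, and its only finite orbits in $\mathbb{CP}^1$ are $\{0\}$ and $\{1\}$. Hence $\iota(M)=\infty$, and the roots of $P_0$ lie in $\{0,1\}$. We show that $g$ is definite, which contradicts (F4).

By Lemma 5.1(c), $\Omega$ is connected. It is also dense, so Corollary 5.3 gives $(a_j,b_j)=(0,1)$ for all $j$. This forces $\ell=1$. Write $\rho=\xi_1$ and $Y=\operatorname{grad}\rho$, so that $g(Y,Y)=\Theta(\rho)$. Replacing $g$ by $-g$ if necessary, assume $\Theta>0$ on $(0,1)$.

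The function $\det(cA+d)$ is a constant multiple of $c\rho+d$. Computing the squared $\phi^*g$-norm of $d(\rho\circ\phi)=d(m(\rho))$ therefore gives
$$\Theta(m(t))=\kappa\,m'(t)\,\Theta(t)$$
with a constant $\kappa>0$. The vector field $t(1-t)\partial_t$ is $m$-invariant. So $f(t)=\Theta(t)/(2t(1-t))$ satisfies $f\circ m=\kappa f$.

Replacing $\phi$ by $\phi^{-1}$ and $A$ by $1-A$ as needed, assume that $\kappa\ge1$ and that $0$ is the attracting fixed point. Then $f$ is bounded below by a positive constant near $0$, so $\int_0dt/\sqrt\Theta$ converges. The gradient lines of $\rho$, parametrised by arc length, are geodesics. By completeness or compactness, $\rho$ attains the value $0$.

By Lemma 5.4, $f$ has a finite limit $\lambda$ at $0$. The relation $f\circ m=\kappa f$ then forces $\kappa=1$ and $f\equiv\lambda>0$. Thus $\Theta=2\lambda t(1-t)$, and $\rho$ attains the value $1$ as well.

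At a point where $\rho=0$, the endomorphism $S=\nabla Y$ satisfies $S^2=\lambda S$ and $g(S\cdot,\cdot)\ge0$. So $g$ is positive definite on $\operatorname{im}S\subset\ker A$. By (5),
$$2\lambda\operatorname{rk}S=\operatorname{div}Y=\lim_{t\to0}\big(\Theta'+\Theta P_0'/P_0\big)=2\lambda\,(1+\mu(0)).$$
Thus $\operatorname{im}S$ is the whole generalised $0$-eigenspace. At nearby points of $\Omega$, the metric is therefore positive definite on the generalised eigenspaces of $0$ and $\rho$. The same argument for $1-A$ treats the eigenvalue $1$.

The three generalised eigenbundles are nondegenerate and mutually orthogonal over the connected set $\Omega$. Hence $g$ is positive definite. ∎

Consequently $k:=|G^+\cdot\infty|=|s(G^+)|$ is finite, and by (8),
$$\iota(M)\le2k. \tag{9}$$

## 7. The upper bound in Theorem A

We prove $k\le k(p,q)$. We may assume $k\ge2$.

The orbit $G^+\cdot\infty$ cuts $\mathbb R$ into $k$ open intervals, which we number from left to right. Let $W_i$ be the sum of the generalised eigenspaces of $A$ for the eigenvalues in the $i$-th interval. Non-real eigenvalues are constant, and the points of the orbit are never eigenvalues. So the $W_i$ are subbundles, and they are nondegenerate and mutually orthogonal.

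Let $\sigma_i$ be the number of positive minus the number of negative squares of $h$ on $W_i$. Non-real eigenvalues contribute a neutral summand, so
$$\sigma_1+\dots+\sigma_k=p-q.$$

The group $G^+$ is transitive on the orbit and preserves its cyclic order. So some $m=m_\phi\in G^+$ moves each point of the orbit to the next one. Then $d\phi(W_i)=W_{i+1}$, with indices modulo $k$. All $W_i$ therefore have the same rank $\nu$, and $k\nu\le n$. Each $W_i$ carries at least one of the $\xi_j$.

The pole of $m$ separates the last interval from the others. So $ct+d$ has one sign $\varepsilon$ on the first $k-1$ intervals, and the sign $-\varepsilon$ on the last. On each $W_i$, the operator $(cA+d)^{-1}$ is joined to the corresponding $\pm\mathrm{Id}$ by a segment of invertible Hermitian operators. From $\phi^*g=g_{cA+d}$ we obtain
$$\sigma_{i+1}=\varepsilon\sigma_i\quad(i<k),\qquad \sigma_1=-\varepsilon\sigma_k=-\varepsilon^k\sigma_1.$$

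If $\sigma_1\ne0$, then $\varepsilon=-1$, the number $k$ is odd, and $p-q=\sigma_1$. Hence $\nu\ge|p-q|$, and $k\le k(p,q)$.

If $\sigma_1=0$, then $p=q$ and $\nu$ is even, so $k\le n/2=p$. This gives $k\le k(p,q)$ unless $k=p$ is even. It remains to exclude that case.

Suppose then that $k=p$ is even. Now $\nu=2$, so all roots of $P_0$ are real and simple. Also $m^k=1$: for $k\geq3$ this map fixes three points, and a Möbius map exchanging two points is an involution. So $\psi=\phi^k$ satisfies $\psi^*A=A$ and $\psi^*g=\kappa g$ for a constant $\kappa$. Following a non-null eigenvector around the cycle shows that $\kappa$ has sign $-\varepsilon^k=-1$.

If $P_0=1$, then $\Omega=M^0$ is connected, so $\Theta_1$ has constant sign on it. This contradicts $\Theta_1\circ\psi=\Theta_1/\kappa$.

Otherwise, let $a$ be a root of $P_0$. The Hermitian form $F_a$ has rank 1 on $\Omega$, so it has a sign at each point of $\Omega$. Let $x,y\in\Omega$ lie in a convex normal neighbourhood. After a small perturbation of $y$, which does not change the sign at $y$, we have $F_a(\exp_x^{-1}y)\ne0$. Since $F_a$ is a first integral, the signs at $x$ and $y$ agree. As $\Omega$ is dense and $M$ is connected, the sign is constant on $\Omega$. This contradicts $\psi^*F_a=\kappa F_a$.

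Together with (9), this proves $\iota(M)\le2k(p,q)$. ∎

## 8. Closed manifolds

Let $M$ be closed. We prove the first two assertions of Theorem B.

*Step 1: $\Omega=M^0$.* Let $\Omega_0$ be a component of $\Omega$, and suppose it has a boundary point $x\in M^0$. By Lemma 5.1(c), $a=\xi_j(x)$ is a root of $P_0$ for some $j$. Near $x$, the $\xi_i$ are part of a coordinate system, and $\Omega$ is the complement of some coordinate hyperplanes. So $\Omega_0$ contains one of the resulting orthants. The volume in (7) is then at least a positive constant times $\epsilon$, which contradicts $\mu(a)\ge1$.

Since $M^0$ is connected, $\Omega_0=\Omega=M^0$. By density and compactness, $\xi(M)=\prod_j[a_j,b_j]$. Since $M^0$ has full measure, (7) holds with $M$ in place of $\Omega_0$.

*Step 2: isotropy at a vertex.* Let $v=(v_1,\dots,v_\ell)$ be a vertex of this box with distinct coordinates, and choose $x$ with $\xi(x)=v$. Let $S_j=(\nabla Z(v_j))_x$. Let $E_j$ be the generalised $v_j$-eigenspace at $x$. It is nondegenerate and has dimension $\mu(v_j)+1$. By Lemma 5.4, $\operatorname{im}S_j\subset E_j$.

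The Killing field $JZ(v_j)$ is linear in normal coordinates at $x$. So near $x$ its zero set is a submanifold of real codimension $2\operatorname{rk}S_j$. Along this submanifold $\chi(v_j)$ vanishes to second order, and hence so does $\xi_j-v_j$. A tube of radius comparable to $\sqrt\epsilon$ gives
$$\operatorname{vol}\{|\xi_j-v_j|<\epsilon\}\ge C\,\epsilon^{\operatorname{rk}S_j},\qquad C>0.$$

Comparing with (7), we get $\operatorname{rk}S_j\ge\mu(v_j)+1$. Hence $\operatorname{im}S_j=E_j$ and $\ker S_j=E_j^\perp$. By Lemma 5.4, $\lambda_j(v_j)\ne0$ and $S_j=\lambda_j(v_j)\pi_j$, where $\pi_j$ is the orthogonal projector onto $E_j$.

*Step 3: the intervals are adjacent.* Let $\mathfrak t$ be the $\ell$-dimensional real space spanned by the Killing fields $JZ(t)$. The fields $K_j=JZ(v_j)/\lambda_j(v_j)$ form a basis of $\mathfrak t$. They vanish at $x$ and have linearisations $i\pi_j$ there.

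An isometry is determined by its 1-jet at a point. So the time-$2\pi$ flow of $\sum c_jK_j$ is the identity exactly when all $c_j$ are integers. Thus the $K_j$ form a basis of a lattice in $\mathfrak t$ that does not depend on $v$. Computing its covolume, we find that
$$\frac{\prod_{i<j}(v_j-v_i)}{\prod_j|\lambda_j(v_j)|}$$
is the same for all vertices with distinct coordinates.

Suppose $b_i<a_{i+1}$ for some $i$. Fix $v_j=a_j$ for $j<i$ and $v_j=b_j$ for $j>i+1$. All four choices of $(v_i,v_{i+1})$ give vertices with distinct coordinates. Comparing the four covolumes gives
$$(a_{i+1}-a_i)(b_{i+1}-b_i)=(b_{i+1}-a_i)(a_{i+1}-b_i).$$
But the two sides differ by $(b_i-a_i)(b_{i+1}-a_{i+1})>0$. Therefore $b_i=a_{i+1}$ for all $i$.

*Step 4: conclusion.* The union of the $I_j$ is an interval, and it contains no pole of an element of $G$. So $s$ is trivial, and $G^+=G_0$ by Proposition 6.1. Every element of $G^+$ now fixes $\infty$, $a_1$ and $b_1$, so $G^+=1$. Hence $\iota(M)=|G|=2$.

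An affine $\phi$ therefore has $m_\phi=1$. So $\phi^*A=A$ and $\phi^*g=\kappa g$, which gives $\Theta_1\circ\phi=\Theta_1/\kappa$. Since $\Theta_1$ is a function of $\xi_1$ on $\Omega$, we get $\kappa=1$. ∎

## 9. Sharpness

### 9.1. Complete examples with index $2k(p,q)$

Changing the sign of the metric if necessary, assume $p\ge q$. Put $k=k(p,q)$ and $\ell=k\delta$. Then $n-\ell=2r$ is even and nonnegative.

**The data.** Identify $\mathbb{RP}^1$ with the circle $\mathbb R/\pi\mathbb Z$ by $t=\tan\vartheta$. Choose $\ell$ congruent, equally spaced open arcs $I_1<\dots<I_\ell$ with disjoint closures. Place them so that $\infty$ lies in the interior of a gap but is not its midpoint.

Let $m_1$ be the rotation through $\pi/k$, and $m_2$ the reflection fixing the midpoint of that gap. They generate a dihedral group $\Gamma$ of order $2k$ that permutes the arcs, and $|\Gamma\cdot\infty|=2k$. We represent each $m\in\Gamma$ as $m(t)=(at+b)/(ct+d)$ with an orthogonal matrix, of determinant $D=\pm1$.

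Choose a smooth $\Gamma$-invariant function $f_0\ge0$ on the circle that is positive exactly on the arcs. Define $\Theta$ on the arcs, with $\Theta_j=\Theta|_{I_j}$, by
$$|\Theta(t)|=(1+t^2)^{(\ell+1)/2}f_0(t),\qquad \operatorname{sign}(\Delta_j\Theta_j)=\varepsilon_j.$$
The signs are given by $\varepsilon_{j+\delta}=-\varepsilon_j$ and
$$(\varepsilon_1,\dots,\varepsilon_\delta)=\begin{cases}(+,\dots,+)&\text{if }p>q,\\(+,-)&\text{if }p=q.\end{cases}$$

Let $N=\mathbb C^{2r}$, with coordinate $y$, carry a flat neutral Hermitian metric $g_0$ and a constant Hermitian $A_0$ with $A_0^2=-1$. Such a pair is unique up to isomorphism, because the two eigenspaces are null and dual to each other. Put
$$\theta[f]=du(f)+\tfrac12\omega_0(f(A_0)y,dy).$$

Formula (2) now defines a Kähler structure on $M=\prod I_j\times\mathcal P^*\times N\cong\mathbb R^{2n}$. Its last block is neutral, and $\sum\varepsilon_j=p-q$ because $k$ is odd. So its signature is $(p,q)$.

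**Completeness.** Consider a geodesic $\gamma$ on a bounded time interval, and let $\dot\gamma_j$ be the component of $\dot\gamma$ in the $j$-th block. The polynomial $F_t(\dot\gamma)$ in $t$ is constant along $\gamma$. Its value at $t=\xi_j$ is
$$\Delta_j(1+\xi_j^2)^r\,g(\dot\gamma_j,\dot\gamma_j).$$
The $\xi_j$ are bounded, and the $|\Delta_j|$ are bounded above and away from zero. Hence $\dot\xi_j^2/|\Theta_j|+|\Theta_j|\,\theta[\chi_j](\dot\gamma)^2$ is bounded.

The function $\Theta_j$ vanishes at least to second order at the ends of $I_j$. So $\xi_j$ stays in a compact subset of $I_j$. Then $\dot\xi$ and all $\theta[f](\dot\gamma)$ are bounded.

For $v\in N$, define a vector field $V$ by
$$d\xi(V)=0,\qquad dy(V)=v,\qquad du(f)(V)=-\tfrac12\omega_0(f(A_0)v,y).$$
It preserves every $\theta[f]$, so it is Killing. Constancy of $g(V,\dot\gamma)$ for all $v$ gives $|\dot y|\le C(1+|y|)$. By Gronwall's inequality, $y$, $\dot y$ and $\dot u$ are bounded. So $\dot\gamma$ stays in a compact subset of $TM$, and $g$ is complete.

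**The transformations.** For $m\in\Gamma$, write $m(I_j)=I_{j'}$, $\beta_j=c\xi_j+d$ and $\Pi=\prod_j\beta_j$. Since $1+m(t)^2=(1+t^2)/(ct+d)^2$, there are signs $\kappa_j$ with
$$\Theta(m(\xi_j))=\kappa_jD\,\beta_j^{-\ell-1}\,\Theta(\xi_j).$$
Also
$$\prod_{i\ne j}\big(m(\xi_j)-m(\xi_i)\big)=D^{\ell-1}\beta_j^{2-\ell}\,\Pi^{-1}\Delta_j.$$

Comparing signs, we see that $\kappa_j$ is independent of $j$ if and only if $\varepsilon_j\varepsilon_{j'}\operatorname{sign}\beta_j$ is. We check this on the generators.

* For $m_1$, we have $j'\equiv j+\delta \pmod \ell$. The product $\varepsilon_j\varepsilon_{j'}$ is $-1$ for $j\le\ell-\delta$, and $+1$ otherwise because $k$ is odd. The sign of $\beta_j$ changes at the same place.
* For $m_2$, we have $j'=\ell+1-j$, and all $\beta_j$ have the same sign. The product $\varepsilon_j\varepsilon_{j'}$ is always $+1$ if $p>q$, and always $-1$ if $p=q$.

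Independence of $j$ is preserved under composition. So for each $m\in\Gamma$, all $\kappa_j$ equal one sign $\kappa$.

We have $m(A_0)=\pm A_0$. By uniqueness of the pair $(g_0,A_0)$, there is a complex linear isomorphism $R$ of $N$ with
$$R^{-1}A_0R=m(A_0),\qquad R^*g_0=\kappa\,g_0\big((cA_0+d)^{\ell-1}\cdot,\cdot\big).$$
For $f\in\mathcal P$, put $f^m(t)=(ct+d)^{\ell-1}f(m(t))\in\mathcal P$. Define a diffeomorphism $\phi$ of $M$ by
$$\xi_{j'}\circ\phi=m(\xi_j),\qquad u(f)\circ\phi=\kappa\,u(f^m),\qquad y\circ\phi=Ry.$$
Then $\phi^*\theta[f]=\kappa\,\theta[f^m]$.

Put $e_j=d\xi_j/\Theta_j$ and $\tilde e_j=\theta[\chi_j]/\Delta_j$. The $j$-th blocks of $g$ and $\omega$ are $\Delta_j\Theta_j(e_j^2+\tilde e_j^2)$ and $\Delta_j\Theta_j\,\tilde e_j\wedge e_j$. Since $\chi_j/\Delta_j$ is the $j$-th Lagrange interpolation polynomial, the formulas above give
$$\phi^*e_{j'}=\kappa\beta_j^{\ell-1}e_j,\qquad \phi^*\tilde e_{j'}=\kappa\beta_j^{\ell-1}\tilde e_j,$$
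$$\phi^*(\Delta_{j'}\Theta_{j'})=\kappa D^\ell\,\Pi^{-1}\beta_j^{1-2\ell}\Delta_j\Theta_j.$$
For the last block we use
$$\prod_j\big(m(t)-m(\xi_j)\big)=D^\ell\,\Pi^{-1}(ct+d)^{-\ell}\chi(t).$$

Together these yield
$$\phi^*g=\kappa D^\ell\,\Pi^{-1}g\big((cA+d)^{-1}\cdot,\cdot\big)=\pm g_{cA+d},$$
where the last equality uses $\det(cA_0+d)=1$. The form $\omega$ transforms in the same way. So $\phi$ is holomorphic and c-projective.

The $2k$ elements of $\Gamma$ have distinct poles. By (F1), the corresponding pulled-back connections are distinct. Hence $\iota(M)\ge2k$, which completes the proof of Theorem A. ∎

### 9.2. Closed examples with index 2

We use the involution $t\mapsto1/t$, as in the projective example of [M]. Let $(X,g_X)$ be a closed Kähler manifold of signature $(p',q')$ with $[\omega_X/2\pi]$ integral, for instance a product of projective lines with suitable signs. Put
$$N=X\times X,\qquad g_0=g_X\oplus(-g_X),\qquad A_0=3\oplus\tfrac13.$$
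For a suitable Hermitian line bundle $L\to X$, the circle bundle of $L\boxtimes L^{-1}$ has a connection form $\theta$ with $d\theta=\omega_0$. The exchange of the two factors lifts to a map of this circle bundle that reverses $\theta$.

For $\xi\in(\frac12,2)$, let $\Theta=\frac43(\xi-\frac12)(2-\xi)$. Formula (2) becomes
$$g=\frac{d\xi^2}{\Theta}+\Theta\,\theta^2+\Big((3-\xi)g_X\oplus(\xi-\tfrac13)g_X\Big).$$
Since $\Theta'(\frac12)=2=-\Theta'(2)$, the fibres close up to round spheres. Both $g$ and $A$ extend to the resulting closed $\mathbb{CP}^1$-bundle.

Combine the lifted exchange with $\xi\mapsto1/\xi$. This gives a diffeomorphism $\phi$ of the closed bundle that exchanges the two distinguished sections. Since $\Theta(1/\xi)=\Theta(\xi)/\xi^2$, substitution shows that $\phi$ is holomorphic and $\phi^*g=g_A$. As $\det A=\xi$ is non-constant, $\phi$ is not affine.

This manifold is not $\mathbb{CP}^n$, so $\iota=2$ by §8. Its signature is $(2p'+1,2q')$. Up to the sign of $g$, every signature with $n$ odd has this form. This completes the proof of Theorem B. ∎

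## References

Theorem and section numbers refer to the arXiv versions where these are listed.

[ACG] V. Apostolov, D. Calderbank, P. Gauduchon, *Hamiltonian 2-forms in Kähler geometry, I*, J. Differential Geom. 73 (2006), 359–412.

[ACGT] V. Apostolov, D. Calderbank, P. Gauduchon, C. Tønnesen-Friedman, *Hamiltonian 2-forms in Kähler geometry, II*, J. Differential Geom. 68 (2004), 277–345; arXiv:math/0401320.

[BMR] A. Bolsinov, V. Matveev, S. Rosemann, *Local normal forms for c-projectively equivalent metrics and proof of the Yano–Obata conjecture in arbitrary signature. Proof of the projective Lichnerowicz conjecture for Lorentzian metrics*, Ann. Sci. Éc. Norm. Supér. 54 (2021); arXiv:1510.00275.

[CEMN] D. Calderbank, M. Eastwood, V. Matveev, K. Neusser, *C-projective geometry*, Mem. Amer. Math. Soc. 267 (2020), no. 1299; arXiv:1512.04516.

[FKMR] A. Fedorova, V. Kiosak, V. Matveev, S. Rosemann, *The only Kähler manifold with degree of mobility at least 3 is $(\mathbb{CP}(n),g_{\text{Fubini–Study}})$*, Proc. London Math. Soc. 105 (2012); arXiv:1009.5530.

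[KM] V. Kiosak, V. Matveev, *Proof of the projective Lichnerowicz conjecture for pseudo-Riemannian metrics with degree of mobility greater than two*, Comm. Math. Phys. 297 (2010), 401–426.

[M] V. Matveev, *Proof of the projective Lichnerowicz–Obata conjecture*, J. Differential Geom. 75 (2007).

[MN] V. Matveev, K. Neusser, *On the groups of c-projective transformations of complete Kähler manifolds*, Ann. Global Anal. Geom. 54 (2018); arXiv:1705.11138.

[MR] V. Matveev, S. Rosemann, *Proof of the Yano–Obata conjecture for h-projective transformations*, J. Differential Geom. 92 (2012); arXiv:1103.5613.

[T] P. Topalov, *Geodesic compatibility and integrability of geodesic flows*, J. Math. Phys. 44 (2003).

[Z] A. Zeghib, *On discrete projective transformation groups of Riemannian manifolds*, Adv. Math. 297 (2016); arXiv:1304.6812.
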